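# Fermi-level pinning and first-order subband filling in the exact-exchange theory of quasi-two-dimensional electron gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a quasi-two-dimensional electron gas fills a new subband in exact-exchange density-functional theory. An explicit lower bound on the Fermi wave vectors proves that a subband never opens continuously, for any well and any coupling. The density window in which no translationally invariant solution had been found is traced to a homogeneous phase, in which an empty subband is pinned to the Fermi level. With one occupied subband we give its exchange potential in closed form and prove, at any coupling, that an optimal potential exists. At weak coupling we prove that the homogeneous ground state exists for any number of subbands. We obtain the width of the pinned phase, its reduced compressibility and the jump in occupation, exactly to leading order.

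---

Kohn-Sham (KS) density-functional theory [1] can treat exchange exactly, by minimizing the Hartree-Fock energy over the orbitals of a local potential [2]. Quantum wells are a natural testing ground for this exact-exchange (XX) theory, because their equations are one-dimensional and their density can be tuned. Reboredo and Proetto [3] formulated the theory for a well in contact with a reservoir. They found the XX potential analytically for one occupied subband and showed that it jumps when another subband reaches the chemical potential $\mu$. From this jump they inferred a first-order transition, of the kind reported in Ref. [4]. Their zero-temperature calculation also left a window of densities with no self-consistent solution, which they took as a sign of broken translational symmetry.

Later work examined the potential in more detail. A barrier proportional to the squared ratio of the two lowest orbitals was identified in Ref. [5]. Rigamonti and Proetto [6] expressed the jump at frozen orbitals, for any subband, through the inverse response function. Similar jumps occur in jellium slabs [7], and the one-subband potential was analyzed further in Ref. [8]. To our knowledge, the state that minimizes the energy near a threshold has not been determined. Even the existence of a minimizing local potential is a recognized difficulty of XX theory [9].

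In this paper we study the energy itself and prove four results.

- *a)* A subband cannot open continuously along any branch of stable states.
- *b)* The energy has a kink at each threshold. A minimum can lie on the kink, and it is then a self-consistent state with an empty subband pinned at $\mu$.
- *c)* The best one-subband state always exists.
- *d)* At weak coupling the homogeneous ground state exists, and its passage through every threshold can be found explicitly.

Results *a)*–*c)* hold at arbitrary coupling. Throughout the pinned phase the empty level lies exactly at $\mu$. The whole phase therefore shrinks to one point when results are plotted against $\mu-\varepsilon_1$, as in Refs. [5,6].

We consider paramagnetic, zero-temperature states that are translationally invariant in the $x$-$y$ plane. We set $\hbar=m^*=1$ and write the interaction as $\alpha/r$, where $\alpha=1/a_0^*>0$ is the inverse effective Bohr radius. The structure occupies $0\le z\le L$, with conditions $\xi'=0$ at the two ends, which may lie arbitrarily deep in the barriers. The external potential $V_{ex}(z)$ is any bounded function, and its bare levels are $\mu_0<\mu_1<\dots$.

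A bounded trial potential $V_{KS}=\mu+v$ defines $h=-\frac12\partial_z^2+V_{KS}$, with simple eigenvalues $\varepsilon_i$ and real normalized orbitals $\xi_i$. The subband densities are $N_i=k_i^2/2\pi=\max(\mu-\varepsilon_i,0)/\pi$. We write $N=\sum_iN_i$, $n=\sum_iN_i\xi_i^2$ and $\langle O\rangle_i=\langle\xi_i|O|\xi_i\rangle$. The grand potential per unit area is

$$
\Omega[v]=\sum_iN_i\left\langle-\tfrac12\partial_z^2+V_{ex}-\mu\right\rangle_i+\frac\pi2\sum_iN_i^2+\alpha(E_H+E_X). \tag{1}
$$

The reservoir is a conducting plane at $z=-d$. Thus $E_H=\frac12\int nV_H$, with $V_H(z)=4\pi\int[d+\min(z,z')]\,n(z')\,dz'$. The exchange energy of Ref. [3] reads, in momentum space,

$$
E_X=-\frac1{4\pi^2}\sum_{ij}I_{ij},\qquad I_{ij}=\int_0^\infty A_{ij}(q)F_{ij}(q)\,dq, \tag{2}
$$

$$
F_{ij}(q)=\iint \xi_i(z)\xi_j(z)\,e^{-q|z-z'|}\,\xi_i(z')\xi_j(z')\,dz\,dz' .
$$

Here $A_{ij}(q)$ is the overlap area of two disks of radii $k_i$ and $k_j$ whose centers are a distance $q$ apart. We have $F_{ij}\ge0$, and completeness gives $\sum_jF_{ij}=1$. Since $A_{ij}\le\pi k_i^2$ and $A_{ij}$ vanishes for $q>2k_0$,

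$$
0\le -E_X\le k_0N\le\sqrt{2\pi}\,N^{3/2}. \tag{3}
$$

We call a state *stable* if it is a local minimum of $\Omega$ under uniformly small changes of $v$. The *ground state* is the minimum over all bounded $v(z)$.

**a)** *Every stable state with $M$ occupied subbands and no level exactly at $\mu$ satisfies*

$$
\sum_{i<M}\frac1{k_i}\le\frac\pi2\left[Ma_0^*+M^2(4d+5L)\right], \tag{4}
$$

*whatever $V_{ex}$ and $\mu$.*

The mechanism is the familiar negative exchange compressibility of a dilute two-dimensional gas [10]. What must be shown is that the intersubband terms cannot compensate it.

Lower $v$ by a small constant $\sigma/2$. The orbitals stay fixed and every occupied $k_i^2$ increases by $\sigma$. Define $q(\theta)$ by $q^2=k_i^2+k_j^2-2k_ik_j\cos\theta$. The derivative $dA_{ij}/d\sigma$ is the sum of the half-angles of the two arcs that bound the overlap. This sum is $\pi-\theta$, and it is $\pi$ when one disk contains the other. Hence $dI_{ij}/d\sigma=\int_0^\pi d\theta\int_0^{q(\theta)}F_{ij}(q')\,dq'$. With $\nu(q)=F_{ij}(q)/q$,

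$$
\frac{d^2I_{ij}}{d\sigma^2}=\int_0^\pi \nu(q)\left[1-\frac{k_i^2+k_j^2}{2k_ik_j}\cos\theta\right]d\theta . \tag{5}
$$

For $i=j$ the integrand is $F_{ii}\sin(\theta/2)/k_i$. Since $F_{ii}\ge1-qL$, Eq. (5) is at least $2/k_i-\pi L$.

For $i\ne j$, a Fourier transform in $z$ gives

$$
\nu(q)=\frac1\pi\int\frac{|\widehat{\xi_i\xi_j}(q_z)|^2}{q^2+q_z^2}\,dq_z .
$$

It follows that $0\le-\nu'\le2\nu/q$. Orthogonality gives $|\int_0^z\xi_i\xi_j|\le\frac12$, so $0\le\nu\le2\int_0^L(\int_0^z\xi_i\xi_j)^2dz\le L/2$. Integrating the cosine in Eq. (5) by parts and using $q\ge\max(k_i,k_j)\sin\theta$, we obtain

$$
\frac{d^2I_{ij}}{d\sigma^2}=\int_0^\pi\left[\nu+(k_i^2+k_j^2)\frac{\nu'\sin^2\theta}{2q}\right]d\theta\ge-\int_0^\pi\nu\,d\theta\ge-\frac{\pi L}2 .
$$

Adding the kinetic and Hartree terms, stability requires

$$
0\le4\pi^2\frac{d^2\Omega}{d\sigma^2}\le\pi M+4\pi\alpha(d+L)M^2+\pi\alpha LM^2-2\alpha\sum_{i<M}\frac1{k_i},
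$$

which is Eq. (4). A local correlation energy that is concave in $n$ only lowers the second derivative, so the bound survives its inclusion.

Suppose now that a subband opened along a continuous branch of stable states. The levels are simple, so the next level would stay above $\mu$ while the new Fermi wave vector took arbitrarily small values. This contradicts Eq. (4). Every opening is therefore discontinuous, and the accidental second-order transitions allowed in Ref. [3] do not occur. Solutions with an infinitesimally occupied top subband are never minima of Eq. (1).

To see what happens instead, we need the form of $\Omega$ when $\varepsilon_M$ is close to $\mu$, with $M\ge1$. For $k_j<k_i$,

$$
\int_0^\infty A_{ij}e^{-qs}dq=\int_0^{k_j}k\,dk\int_0^{2\pi}\frac{1-e^{-s\ell}}{s}\,d\phi,\qquad \ell=\sqrt{k_i^2-k^2\sin^2\phi}-k\cos\phi .
$$

The angular integral is analytic and even in $k$ for $|k|<k_i$. So $I_{ij}$ is analytic in $(N_i,N_j)$ for $0\le N_j<N_i$. By scaling, $I_{ii}$ is $k_i^3$ times an entire function of $k_i$ that equals $8/3$ at zero. With $t=N_M$ this gives

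$$
\Omega=\Omega_M[v]+\eta[v]\,t+\frac\pi2t^2-\alpha c\,t^{3/2}+\alpha t^2\,\mathcal R[v,\sqrt t\,],\qquad c=\frac43\sqrt{\frac2\pi}. \tag{6}
$$

Here $\Omega_M$ is Eq. (1) with level $M$ kept empty, and

$$
\eta=\left\langle-\tfrac12\partial_z^2+V_{ex}-\mu+\alpha V_H\right\rangle_M+\alpha\Sigma,\qquad \Sigma=-\sum_{i<M}\int_0^{k_i}F_{iM}\,dq .
$$

The functionals $\Omega_M$, $\eta$ and $\mathcal R$ are smooth. This remains true when $v$ varies in $H^{-1}$, the dual of the Sobolev space $H^1(0,L)$. Such potentials were used for the one-dimensional representability problem in Ref. [11]. Indeed, $H^1$ is an algebra, so a small element of $H^{-1}$ is a small form perturbation of $h$. Simple eigenvalues, and their eigenfunctions in $H^1$, then depend analytically on it [12].

For any trial potential, define $V_X=V_{KS}-V_{ex}-\alpha V_H$, and let $G_i=\sum_{j\ne i}|\xi_j\rangle\langle\xi_j|/(\varepsilon_j-\varepsilon_i)$. Inserting $\delta\xi_i=-G_i(\delta v\,\xi_i)$ and $\delta N_i=-\langle\delta v\rangle_i/\pi$ in Eq. (1), we find

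$$
\frac{\delta\Omega_M}{\delta v}=Q\,(V_X-\alpha U_X), \tag{7}
$$

where

$$
Qw=\sum_{i<M}\Big[2N_i\xi_iG_i(w\xi_i)+\frac{\xi_i^2}{\pi}\langle w\rangle_i\Big],\qquad
QU_X=\sum_{i<M}\Big[\xi_iG_i\frac{\delta E_X}{\delta\xi_i}+\frac{\xi_i^2}{\pi}\frac{\partial E_X}{\partial N_i}\Big].
$$

The operator $-Q$ is the KS response function. With $w_{ij}=\langle\xi_i|w|\xi_j\rangle$,

$$
\int wQw=\frac1\pi\sum_{i,j<M}w_{ij}^2+2\sum_{i<M\le j}\frac{N_iw_{ij}^2}{\varepsilon_j-\varepsilon_i}. \tag{8}
$$

The terms with $i=0$ control $\|w\xi_0\|_{H^{-1}}^2$, and $\xi_0>0$ on $[0,L]$. Thus $Q$ is coercive on $H^{-1}$ and maps it isomorphically onto $H^1$, so $U_X$ is well defined. The ordinary self-consistency condition is $V_X=\alpha U_X$.

At $\varepsilon_M=\mu$ the coefficient $\eta$ equals $\Delta\equiv\alpha\Sigma-\langle V_X\rangle_M$, and the term $\eta t$ gives $\Omega$ a kink. The stationarity condition on a kink is that a convex combination of the two one-sided gradients vanishes:

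$$
Q\,(V_X-\alpha U_X)=\frac f\pi\,\Delta\,\xi_M^2,\qquad 0\le f\le1 . \tag{9}
$$

This is the integral equation of Ref. [3], with the Fermi factor of level $M$ set equal to $f$. The zero-temperature treatments of Refs. [3,5,6] use only $f=0$ and $f=1$. Intermediate values put no electrons in subband $M$, because its Fermi disk has zero area.

Define

$$
J=\frac1\pi Q^{-1}\xi_M^2,\qquad S=\langle J\rangle_M>0,\qquad D=\Sigma-\langle U_X\rangle_M . \tag{10}
$$

Equation (9) gives $V_X=\alpha U_X+f\Delta J$, and hence $\Delta=\alpha D-f\Delta S$. Therefore

$$
V_X=\alpha U_X+\frac{\alpha fD}{1+fS}\,J . \tag{11}
$$

At $f=1$ the last term is the frozen-orbital jump of Ref. [6]. In a pinned state, $f$ is instead fixed by the condition $\varepsilon_M=\mu$.

For $M=1$ everything is explicit. Put $u=\xi_1/\xi_0$, $E=\varepsilon_1-\varepsilon_0=\pi N$ and $V_S=(\delta E_X/\delta\xi_0)/2N\xi_0$. Then $U_X=V_S-\langle V_S\rangle_0+\partial E_X/\partial N_0$ is the analytical potential of Ref. [3]. From $(\xi_0^2u')'=-2E\xi_0^2u$ we get

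$$
(h-\varepsilon_0)(u^2\xi_0)=(2Eu^2-u'^2)\,\xi_0,\qquad 3\int\xi_0^2u^2u'^2=2E\int\xi_0^2u^4 .
$$

The first identity shows that $Q(1+u^2-u'^2/2E)=\xi_1^2/\pi$, and the second evaluates $S$. The pinned XX potential is

$$
V_X(z)=\alpha U_X(z)+\frac{\alpha fD}{1+fS}\left[1+u^2-\frac{u'^2}{2E}\right],\qquad S=1+\frac23\int\frac{\xi_1^4}{\xi_0^2}\,dz . \tag{12}
$$

The $u^2$ term is the barrier found in Ref. [5] for $k_1\to0^+$. To first order, the full jump changes $E$ by $\alpha D(S-1)/(1+S)$. So Cases I, II and III of Ref. [3], in which the spacing falls, rises or is unchanged, correspond to $D<0$, $D>0$ and $D=0$.

**b)** *Let $v$ have $\varepsilon_M=\mu$ and minimize $\Omega_M$ locally under the constraint $\varepsilon_M\ge\mu$. Write the multiplier rule as $\delta\Omega_M/\delta v=\Lambda\xi_M^2/\pi$, with $\Lambda\ge0$. Then $v$ is stable if and only if $\Lambda<\Delta$. In that case it solves Eq. (9) with $f=\Lambda/\Delta$.*

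To prove this, take a nearby potential $\tilde v$ with $t>0$. The shifted potential $\tilde v+\pi t$ obeys the constraint, so its energy is at least $\Omega[v]$. By Eq. (6),

$$
\Omega[\tilde v]-\Omega[\tilde v+\pi t]=[\Delta-\Lambda+o(1)]\,t ,
$$

which is positive if $\Lambda<\Delta$. Conversely, $\Omega[v-\pi t]-\Omega[v]=(\Delta-\Lambda)t-\alpha ct^{3/2}+O(t^2)$. This is negative for small $t$ if $\Lambda\ge\Delta$.

**c)** *For every $\alpha$ and every $\mu>\mu_0$, $\Omega$ attains its minimum among bounded potentials with one occupied subband.*

Let $\rho=\xi_0^2$ and $p=-\xi_0'/\xi_0$. A one-subband state is determined by $N$ and the bounded function $p$. Its energy and the constraint $\varepsilon_1\ge\mu$ are

$$
\Omega_1=N\int\rho\left(\tfrac12p^2+V_{ex}-\mu\right)+\frac\pi2N^2+\alpha(E_H+E_X),
$$

$$
\pi N\le E[\rho]\equiv\min\left\{\tfrac12\int\rho u'^2:\ \int\rho u=0,\ \int\rho u^2=1\right\}.
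$$

We first minimize over all measurable $p$ with $|p|\le R$, and then show that the cutoff is inactive. The constants $C$ below do not depend on $R$.

The bare orbital with small $N$ has $\Omega_1<0$. Together with Eq. (3), this confines $N$ to a compact subinterval of $(0,\infty)$ and gives $\int\rho p^2\le C$ along a minimizing sequence, for all large $R$. Along a subsequence, $p$ converges weakly and $\rho$ uniformly. The constraint passes to the limit and the energy is lower semicontinuous, so a minimizer exists.

Use the Lagrangian $\Omega_1-\Lambda(E/\pi-N)$, with $\Lambda\ge0$ and $\delta E=\int\delta\rho\,(u'^2/2-Eu^2)$. A change of $p$ gives $\delta\ln\rho=-2\int_0^z\delta p+\text{const}$, and changes the Lagrangian by $N\int\rho\,(p-P)\,\delta p$. Here

$$
\rho P=\int_z^L\rho\,(p^2+2W)\,dz',\qquad W=U+\Lambda\left(u^2-\frac{u'^2}{2E}\right),
$$

and $U=V_{ex}+\alpha(V_H+V_S)+\text{const}$, with the constant fixed by $P(0)=0$. The $\Lambda$ term has zero average with respect to $\rho$, so $|U|\le C$. At the minimum, $p$ equals $P$ truncated to $[-R,R]$. With $r=u'/u$ and $s=L-z$,

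$$
\frac{dP}{ds}=2W+p^2-2pP,\qquad\frac{dr}{ds}=2E+r^2-2pr, \tag{13}
$$

and both $P$ and $r$ vanish at $s=0$.

We claim that $W\le C$. Only $\Lambda>0$ needs an argument, and then $E=\pi N$ is bounded above and below. The function $u$ has a single node, so $\rho u'=-2E\int_0^z\rho u$ has one sign. Thus $u$ is monotonic and $u^2$ is largest at an end. By reflection we take this end to be $z=L$. Let $P_0=4\sqrt E<R$. As long as $0\le r\le\sqrt E$, starting from $s=0$,

$$
W\ge-C+\tfrac12\Lambda\,u(L)^2e^{-2L\sqrt E}.
$$

Suppose the right-hand side exceeded $P_0^2$. Then $dP/ds\ge P_0^2$ whenever $0\le P\le P_0$. Hence $p\ge0$, and $p\ge P_0$ for $s\ge1/P_0$. The inequality $dr/ds\le3E-2pr$ would then give $r\le3E/P_0<\sqrt E$. So $r$ could never reach $\sqrt E$, and $u$ would have no node. This contradiction bounds $\Lambda u(L)^2$ and proves the claim.

Choose $C_1$, independent of $R$, with $2W\le C_1^2-1$, and take $R>C_1$. By Eq. (13), $P$ cannot cross $C_1$ on the way in from $z=L$. Nor can it cross $-C_1$ on the way in from $z=0$. Therefore $p=P$ and $|p|\le C_1$, and the minimum is the same for all large $R$. The first of Eqs. (13) becomes $\xi_0''=2W\xi_0$, with $\xi_0'=0$ at both ends. The minimizer thus belongs to the bounded potential $v=W-\pi N$, which proves *c)*.

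If this minimizer has $\varepsilon_1>\mu$, it is the ordinary solution of Ref. [3]. Wherever no such solution exists, it must have $\varepsilon_1=\mu$. By *b)*, it is then either a stable self-consistent state with the potential of Eq. (12), or it can lower its energy by filling the second subband homogeneously. At weak coupling the sequence of these alternatives can be found completely.

**d)** *Fix $M\ge1$. Evaluate $D$ and $S$ for the bare well at $\mu=\mu_M$, and set $Z=S/(1+S)$. For all small $\alpha$, and $\mu$ in an $\alpha$-independent neighborhood of $\mu_M$, the ground state exists and its XX potential is continuous. There is one value $\mu_c$ below which it has $M$ occupied subbands and above which it has $M+1$. At $\mu_c$, $N_M$ jumps.*

*Case I ($D<0$). No pinning occurs, and $N_M$ jumps from zero to*

$$
N_M=\frac{\alpha Z|D|}{\pi\,(1+\sqrt{1+S})}\,[1+o(1)]. \tag{14}
$$

*Case II ($D>0$). Subband $M$ is empty and pinned at the Fermi level for $\mu_p\le\mu<\mu_c$. The width of this interval, the compressibility inside it, and the new Fermi wave vector at its end are*

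$$
\mu_c-\mu_p=\alpha ZD+O(\alpha^2),\qquad \pi\frac{dN}{d\mu}=M-\frac1S+o(1),\qquad k_M=\frac{8Z}{3\pi a_0^*}\,[1+o(1)]. \tag{15}
$$

*Case III ($D=0$). The transition is still of first order, with $k_M$ at least as large as in Eq. (15).*

The proof has four steps. Put $x=\mu-\mu_M$, $v_0=V_{ex}-\mu_M$ and $h_0=-\frac12\partial_z^2+v_0$.

*(i) Only potentials near $v_0$ compete.* As in Ref. [13], introduce $\gamma=\sum_iN_i|\xi_i\rangle\langle\xi_i|$. Then $\Omega=\Omega^0-xN+\alpha(E_H+E_X)$, with $\Omega^0=\mathrm{Tr}\,h_0\gamma+\frac\pi2\mathrm{Tr}\,\gamma^2$. The bare levels grow quadratically, so $\Omega^0-\lambda N\ge-C(1+\lambda^{5/2})$ for all $\lambda>0$. Hence $\Omega^0$ grows at least as fast as $N^{5/3}$.

By Eq. (3), every $v$ with $\Omega[v]\le\Omega[v_0]$ therefore has bounded $N$, and

$$
\Omega^0[\gamma]-\Omega^0[\gamma_0]=\mathrm{Tr}\,h_0^+\gamma+\frac\pi2\mathrm{Tr}(\gamma-\gamma_0)^2\le C(\alpha+|x|). \tag{16}
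$$

Here $\gamma_0$ belongs to $v_0$, and $h_0^+=h_0+\pi\gamma_0$ is the positive part of $h_0$. As $\alpha,x\to0$, the second term forces $N_0$ and $\xi_0$ to approach their bare values, the latter in $L^2$. The first term improves this to convergence in $H^1$. The bare orbital is strictly positive and $v=\xi_0''/2\xi_0-\pi N_0$, so $v\to v_0$ in $H^{-1}$.

*(ii) Reduction to one variable.* Near $v_0$ we use as coordinates $y=\varepsilon_M-\mu$ and the class $\zeta$ of $v-v_0$ modulo constants. At $\alpha=x=0$, the gradient of $\Omega_M$ vanishes at $v_0$ and its Hessian is $Q$. By Eqs. (6) and (8), $\Omega$ is strictly convex in $\zeta$ on a small ball, for all small $y,\alpha,x$. The implicit function theorem gives a unique minimum over $\zeta$, which we call $\Phi(y)$.

For $y\ge0$, $\Phi$ is smooth in $(y,\alpha,x)$. For $y=-\pi t\le0$, the singular term of Eq. (6) does not depend on $\zeta$. Therefore $\Phi=\Psi(t)-\alpha ct^{3/2}$, where $\Psi$ is twice continuously differentiable in $(t,\alpha,x)$.

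Let $X=x-\alpha\langle V_H+U_X\rangle_M$, evaluated with bare orbitals. By Eq. (7), the $v$-dependent part of $\Omega_M$ is, to second order, $\frac12\int wQw$ with $w=v-v_0+x-\alpha(V_H+U_X)$. Its minimum at fixed $\langle w\rangle_M=y+X$ is $(y+X)^2/2\pi S$. To first order, $\eta=\alpha D-X$. Up to a common function of $(\alpha,x)$, the second-order Taylor polynomials are thus

$$
\Phi\simeq\frac{(y+X)^2}{2\pi S}\quad(y\ge0),\qquad
\Psi\simeq\frac{(X-\pi t)^2}{2\pi S}+(\alpha D-X)\,t+\frac\pi2t^2 . \tag{17}
$$

The two slopes at the kink are smooth in $(\alpha,x)$, and

$$
\Lambda=\pi\Phi'(0^+)=\frac XS+O(\alpha^2+x^2),\qquad b\equiv\Psi'(0)=\alpha D-\frac XZ+O(\alpha^2+x^2). \tag{18}
$$

Also $\Psi''=\kappa+o(1)$, with $\kappa=\pi/Z$. At $\alpha=x=0$, $\Phi$ has a strict minimum at $y=0$. For small $\alpha$ and $x$, its minimum over a small closed interval is therefore attained in the interior.

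*(iii) The minimizer is a bounded potential.* So far it is only known to lie in $H^{-1}$. Its stationarity condition is either the ordinary one or Eq. (9). Both have the form $\sum_i^{occ}\xi_i\psi_i=\sum_{i\le M}c_i\xi_i^2$, with constants $c_i$ and functions $\psi_i\in H^1$ such that $(h-\varepsilon_i)\psi_i-2N_iV_X\xi_i$ is continuous.

Set $\rho=\xi_0^2$, $u_i=\xi_i/\xi_0$ and $a_i=\psi_i/\xi_0$. Then $(\rho u_i')'$ and $(\rho a_i')'+4N_iV_X\rho u_i$ are continuous. Applying $\partial_z\rho\,\partial_z$ in weak form to $\sum u_ia_i=\sum c_iu_i^2$ gives

$$
2nV_X=\rho\sum_iu_i'a_i'+\text{a continuous function}.
$$

Hence $V_X\in L^2$. This makes each $a_i'$ continuous, and so $V_X$ is continuous. By step *(i)*, the minimizer is the ground state.

*(iv) Locating the minimum.* By Eq. (17), $\partial_x\partial_y\Phi>0$ on both sides of the kink. The minimizing $y$ is therefore nonincreasing in $x$. For small $\alpha$ it has opposite signs at the two ends of the range of $x$, and this defines $\mu_c$. Let

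$$
g(t)=\Phi(-\pi t)-\Phi(0)=bt-\alpha ct^{3/2}+\tfrac12[\kappa+o(1)]\,t^2 . \tag{19}
$$

A minimizer with $t>0$ has $g'=0$ and $g\le0$. Thus $0\le tg'-g=\int_0^t\tau\Psi''(\tau)\,d\tau-\frac12\alpha ct^{3/2}$, which gives

$$
\sqrt t\ge\frac{\alpha c}{\kappa+o(1)},\qquad\text{with equality when }g(t)=0. \tag{20}
$$

Taking limits from the two sides of $\mu_c$, we find that a minimizer with $t=0$ coexists there with one obeying Eq. (20). Equations (18) and (19) show that $x$, $y$ and $t$ are $O(\alpha)$ at this point. This proves the jump in all three cases.

Let $D>0$, and define $\mu_p$ by $\Lambda=0$. There $b=\alpha D+O(\alpha^2)$. By Eq. (19), $g(t)>0$ for all $t>0$ until $b$ has decreased to $O(\alpha^2)$, and $g$ takes negative values once $b\le0$. Between $\mu_p$ and $\mu_c$ we have $\Lambda>0$, so the minimum lies exactly at $y=0$. Equation (18) now gives the width in Eq. (15).

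At $\mu_c$ equality holds in Eq. (20), which gives $k_M=\sqrt{2\pi t}$. The common function omitted from Eq. (17) is, at $\alpha=0$, the grand potential of $M$ free subbands, whose second derivative in $x$ is $-M/\pi$. The compressibility follows from $N=-\partial_x\Phi(0)$.

Let $D<0$. Then $\Lambda\ge0$ implies $b<0$, so $y=0$ is never a minimum. The $t^{3/2}$ term is negligible at order $\alpha^2$. The two minima of Eq. (17) have equal energy when $X^2/S=Zb^2$, with $X<0$ and $b<0$. This gives $|b|=\alpha|D|/(1+\sqrt{1+S})$, and $t=|b|/\kappa$ is Eq. (14). The proof of *d)* is complete.

Away from the thresholds, steps *(i)*–*(iii)* apply without the kink. For small $\alpha$, the ground state therefore exists throughout any compact interval of $\mu$ above $\mu_0$.

Pinning itself does not require weak coupling. The reduction in step *(ii)* needs only a coercive Hessian of $\Omega_M$. Whenever a branch of such $M$-subband minima crosses a threshold with $D>0$, we have $\Lambda=0<\Delta$ at the crossing. By *b)*, the branch continues as a stable pinned state over a finite interval.

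Case II accounts for the kind of window found in Ref. [3]. A stationary point with $y>0$ requires $\Lambda<0$. One with $t>0$ requires $g'=0$, and hence $b\le9\alpha^2c^2[1+o(1)]/16\kappa$. So for $\mu_p<\mu<\mu_c-O(\alpha^2)$ there is no solution near $v_0$ with $f=0$ or $f=1$, although the homogeneous ground state exists. Across the window, $f$ rises continuously from $0$ to $1-O(\alpha)$. For $M=1$ the intersubband spacing follows the line $E=\pi N$. The pinned state remains stable until $b=0$, so the first-order transition has a hysteresis of width $2\alpha^2Z^2/\pi^2$ in $\mu$, to leading order.

It remains to show that both signs of $D$ occur. For $M=1$ and $k=k_0$, Eqs. (2) and (10) give

$$
D=\frac1\pi\int_0^{2k}F_{00}\arccos\frac q{2k}\,dq-\int_0^kF_{01}\,dq-\frac1{\pi k^2}\int_0^{2k}A_{00}\tilde F\,dq, \tag{21}
$$

where $\tilde F=\iint[\xi_0^2(z)-\xi_1^2(z)]\,e^{-q|z-z'|}\,\xi_0^2(z')\,dz\,dz'$. If $\xi_0$ is narrow and $\xi_1$ lies in a second, distant well, then $F_{00},\tilde F\to1$ and $F_{01}\to0$. Hence $D\to-2k/3\pi$, which is Case I.

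For a deep square well, choose units in which its width is $\pi$. In the limit of high barriers, $\xi_0=\sqrt{2/\pi}\sin z$, $\xi_1=\sqrt{2/\pi}\sin2z$ and $k=\sqrt3$. Elementary integration gives

$$
F_{00}\ge\frac2{\pi q}+\frac q{\pi(q^2+4)}-\frac{32}{\pi^2q^2(q^2+4)^2},\qquad
F_{01}\le\frac q\pi\left[\frac1{q^2+1}+\frac1{q^2+9}\right],
$$

$$
\tilde F=\frac q{\pi(q^2+4)}+\frac{96\,(1-e^{-\pi q})}{\pi^2(q^2+4)^2(q^2+16)}\le\frac1{4\pi}+\frac3{8\pi^2}.
$$

Since $F_{00}$ is convex, Jensen's inequality bounds the first term of Eq. (21) from below by $(2k/\pi)F_{00}(\pi k/4)>0.311k$. The two subtracted terms are smaller than $0.154k$ and $0.100k$. So $D>0.05k$, and by continuity every sufficiently deep square well belongs to Case II.

In this limit $u=2\cos z$, so $S=7/3$ and $Z=7/10$. At weak coupling $\pi\,dN/d\mu$ therefore falls from $1$ to $4/7$ on entering the pinned phase. The second subband then appears with $k_1=28/(15\pi a_0^*)$.

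In summary, we have proved that in XX theory a subband always opens with a finite jump in occupation. When $D>0$ and the coupling is weak, the jump is preceded by a homogeneous phase with an empty subband pinned at the Fermi level. Its potential is given by Eqs. (11) and (12), and its extent by Eq. (15). The absence of ordinary solutions in such a window is therefore not evidence of broken translational symmetry.

These results have three limits. We have not compared the pinned state with modulated or spin-polarized states. We have proved the existence of the many-subband ground state only for small $\alpha$, with no explicit bound on $\alpha$. Finally, the results concern the XX functional, and correlation beyond the local approximation can reverse the sign of the discontinuity [6].
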